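\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\Bis}{\mathsf{Bis}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\GP}{\mathsf{G}_{P}}
\newcommand{\GCP}{\mathsf{G}_{CP}}
\newcommand{\Fil}{\mathsf{L}}

\begin{document}

\title[A short proof of non-commutative Stone duality]{A short proof of Stone duality for distributive inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson and Lenz proved that distributive inverse semigroups and callitic morphisms form a category dual to that of spectral groupoids and coherent continuous covering functors.
We give a short self-contained proof.
Its central step is a criterion, involving neither topology nor filters, for a function between groupoids to be a covering functor.
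We do not assume the commutative duality, and we need no germs, pseudogroups, quantales or prime ideals of inverse semigroups.
The two Boolean dualities, and the adjunction between pseudogroups and \'etale groupoids, follow with little further work.
\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Lawson and Lenz \cite[Theorem~3.19]{LL} extends Stone's duality for distributive lattices \cite{Stone} to a duality between distributive inverse semigroups and spectral groupoids.
We prove that theorem here in full, with the same objects, morphisms and functors.
Beyond general topology and Zorn's lemma, we use only the first properties of inverse semigroups.
We begin with the earlier proofs, then fix the definitions, and then explain which steps our proof removes.

\subsection{Historical background}

The passage between inverse semigroups and \'etale groupoids was developed for operator algebras by Renault \cite{Ren} and Paterson \cite{P}, and for locales by Resende \cite{Res}.
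Lenz \cite{Lenz} recast Paterson's construction in terms of the natural partial order, and Lawson, Margolis and Steinberg \cite{LMS} expressed it through filters.
Lawson obtained a duality for Boolean inverse semigroups with meets \cite{Law10,Law12}, which the theorem of \cite{LL} generalizes.

We know of three routes to dualities of this kind.
The first calculates directly with filters.
It is taken in \cite[Sections~2 and~3]{LL} and, for Boolean inverse semigroups, in \cite{Law23}.
The second establishes a larger correspondence and then restricts it.
This is done with pseudogroups in \cite[Section~4]{LL} and \cite{LL2}, and with quantales and localic categories in \cite{KL}; see also \cite{CG}.
The third applies the commutative duality to the idempotents, lets the semigroup act on the resulting space, and forms a groupoid of germs.
It is used in Boolean settings in \cite{Exel,Kud,NT}.
Ng and Tian \cite{NT} also report a self-contained treatment of the Boolean case by Renault, which we have not seen.
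Our proof is closest to the first route and builds the same groupoid.

\subsection{Preliminaries}

The facts about inverse semigroups in this paragraph are standard \cite{How,Law98}.
An {\em inverse semigroup} is a semigroup with a unary operation satisfying
$$(a^{-1})^{-1}=a,\quad (ab)^{-1}=b^{-1}a^{-1},\quad aa^{-1}a=a,\quad a^{-1}ab^{-1}b=b^{-1}ba^{-1}a.$$
Put $\dom(a)=a^{-1}a$ and $\ran(a)=aa^{-1}$.
The {\em natural partial order} is given by $a\leq b$ if $a=be$ for some idempotent $e$ or, equivalently, $a=fb$ for some idempotent $f$.
Multiplication and inversion are monotone, anything below an idempotent is idempotent, and
\begin{equation}\label{eq:order}
a\leq b\quad\Longrightarrow\quad a=b\,\dom(a)=\ran(a)\,b.
\end{equation}
Semigroup homomorphisms preserve inverses and the order.
If we keep only the {\em restricted products}, those $ab$ with $\dom(a)=\ran(b)$, an inverse semigroup becomes a groupoid with domain map $\dom$ and range map $\ran$.

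Two elements $a,b$ are {\em compatible} if $a^{-1}b$ and $ab^{-1}$ are idempotents.
This holds whenever they have a common upper bound.
A {\em distributive} inverse semigroup is one with a zero, in which compatible pairs have joins and multiplication distributes over these joins.
The empty join is $0$.
In such a semigroup each set $a^{\downarrow}=\{b\colon b\leq a\}$ is a distributive lattice.
Indeed, if $b,c\leq a$ then $ba^{-1}c\leq b,c$, and any $x\leq b,c$ satisfies $x=xx^{-1}x\leq ba^{-1}c$.
So $b\wedge c=ba^{-1}c$, and this operation distributes over joins.

A {\em morphism} $\theta\colon S\to T$ of distributive inverse semigroups is a homomorphism preserving zero\footnote{Preservation of zero is tacit in \cite{LL}. Without it there would be a callitic morphism $\{0\}\to\{0,1\}$, although there is no map from a point to the empty groupoid.} and joins of compatible pairs.
It is {\em callitic} if it is both
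\begin{itemize}
\item {\em proper}: every $t\in T$ is a finite join of elements each lying below some $\theta(s)$;
\item {\em weakly meet preserving}: if $t\leq\theta(a),\theta(b)$ then $t\leq\theta(c)$ for some $c\leq a,b$.
\end{itemize}
Distributive inverse semigroups and callitic morphisms form the category $\mathbf{Dist}$.

We write $A^{\uparrow}$ for the upward closure of a subset $A$ of a poset.
A {\em filter} is a non-empty, upwardly closed, downwardly directed subset; we allow it to contain $0$.
It is {\em prime} if it omits $0$ and contains $a$ or $b$ whenever it contains $a\vee b$.
It is {\em completely prime} if it contains some $a_i$ whenever it contains a join $\bigvee_i a_i$, the empty join included.
A space is {\em sober} if each completely prime filter of open sets is the set of open neighbourhoods of exactly one point.
It is {\em spectral} if it is sober and has a basis of compact-open sets closed under binary intersections.
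Any two compact-open sets then have compact intersection.
Spectral spaces need not be compact, and compact sets need not be Hausdorff.

\begin{lemma}\label{le:sober}
A space covered by open sets $U_i$ is sober if and only if each $U_i$ is sober.
\end{lemma}
\begin{proof}
Every completely prime filter of open sets contains some $U_i$.
The map $\mathcal{O}\mapsto\{V\in\mathcal{O}\colon V\subseteq U_i\}$ is a bijection from those containing $U_i$ to those of the subspace $U_i$.
The neighbourhood filter of $x$ contains $U_i$ exactly when $x\in U_i$, and it is then sent to the neighbourhood filter of $x$ in $U_i$.
\end{proof}

Let $G$ be a groupoid with set of identities $G_o$.
A {\em local bisection} is a subset on which $\dom$ and $\ran$ are both injective.
For such a set $A^{-1}A=\dom(A)$ and $AA^{-1}A=A$, and subsets of $G_o$ multiply by intersection.
So the local bisections form an inverse semigroup $\Bis(G)$ under subset multiplication.
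Its idempotents are the subsets of $G_o$, its order is inclusion, and two elements are compatible exactly when their union is a local bisection.

A topological groupoid is {\em \'etale} if $\dom\colon G\to G_o$, and hence also $\ran$, is a local homeomorphism.
It is {\em spectral} if, in addition, $G_o$ is a spectral space.
We write $\B(G)$ for the set of open local bisections and $\KB(G)$ for the set of compact-open ones.

\begin{lemma}\label{le:KB}
If $G$ is \'etale, then $\B(G)$ is a basis and an inverse subsemigroup of $\Bis(G)$, and $G_o$ is open.
If $G$ is spectral, then $\KB(G)$ is a basis and a distributive inverse semigroup whose joins are unions.
\end{lemma}
\begin{proof}
As $\dom$ and $\ran$ are local homeomorphisms, $\B(G)$ is a basis, and both maps carry each of its members homeomorphically onto an open subset of $G_o$.
For $A,B\in\B(G)$, let $\alpha\colon\dom(A)\to A$ and $\beta\colon\ran(B)\to B$ be the inverse homeomorphisms.
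Then $AB$ is the image of $\dom(A)\cap\ran(B)$ under the continuous map $\mu(x)=\alpha(x)\beta(x)$.
Both $\dom$ and $\dom\mu$, which is a restriction of $\dom\beta$, are local homeomorphisms.
Hence so is $\mu$, and $AB$ is open.
In particular $G_o=\bigcup_A A^{-1}A$ is open.

If $G_o$ is spectral, the same homeomorphisms show that $\KB(G)$ is a basis.
For $A,B\in\KB(G)$ the set $\dom(A)\cap\ran(B)$ is compact, so $AB$ is compact.
Finally, $\KB(G)$ contains $\emptyset$ and is closed under inverses and unions of compatible pairs, and subset multiplication distributes over unions.
\end{proof}

A functor $\phi\colon G\to H$ is a {\em covering functor} if, whenever $e\in G_o$ and $k\in H$ satisfy $\dom(k)=\phi(e)$, there is exactly one $g\in G$ with $\dom(g)=e$ and $\phi(g)=k$.
For any function $\phi$, we write $\phi^{*}(A)$ for the inverse image of $A$.
A continuous map $\phi$ is {\em coherent} if $\phi^{*}$ preserves compact-open sets.
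Spectral groupoids and coherent continuous covering functors form the category $\mathbf{Spec}$.

\subsection{Outline of paper}

We show that the functor $\KB$ is essentially surjective, full and faithful.
\medskip

\noindent
{\bf 2.~Prime filters.}
We show that each distributive inverse semigroup $S$ has the form $\KB(G)$.
Elements and filters of $S$ are placed in a single inverse semigroup, so that calculations with filters become applications of (\ref{eq:order}).
That semigroup is known \cite{Lenz,LMS}, with a precursor in \cite{Leech}, and we obtain its axioms by a familiar argument from universal algebra.
The theory of prime order ideals in \cite[Section~2]{LL} is replaced by Lemma~\ref{le:compact}.
This runs Stone's classical maximality argument inside one lattice $a^{\downarrow}$, and gives separation and compactness together.
\medskip

\noindent
{\bf 3.~Non-commutative Stone duality.}
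The main saving is here.
The direct proof has to recover the multiplication of a groupoid from its filters of bisections \cite[Lemma~3.10]{LL}, show separately that pulling back prime filters is a covering functor \cite[Lemma~3.18]{LL}, and match these constructions naturally.
Lemma~\ref{le:criterion} makes all three verifications unnecessary.
It says that a function is a covering functor exactly when its inverse image map is a homomorphism on a separating semigroup of bisections.
The `only if' half is well known \cite{Law10}.
The nearest relatives of the `if' half known to us are the two lemmas just cited and Bice's universality results for filter representations \cite{Bice}.
Our contribution is its short proof through the equation (\ref{eq:equivariant}), and the reduction of the duality to it.
\medskip

\noindent
{\bf 4.~The adjunction.}
The same criterion yields the adjunction between pseudogroups and \'etale groupoids \cite[Theorem~4.16]{LL}.
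The duality does not depend on this section.

\section{Prime filters}

In this section we represent a distributive inverse semigroup $S$ by compact-open local bisections.
Let $\Fil(S)$ be the set of all filters of $S$, with the operations
$$gh=\{ab\colon a\in g,\ b\in h\}^{\uparrow},\qquad g^{-1}=\{a^{-1}\colon a\in g\}.$$
These sets are filters because the operations of $S$ are monotone.

\begin{lemma}\label{le:filters}
$\Fil(S)$ is an inverse semigroup, $s\mapsto s^{\uparrow}$ is an injective homomorphism, and $g\leq s^{\uparrow}$ if and only if $s\in g$.
\end{lemma}
\begin{proof}
For every term $w$ built from products and inverses,
$$w(g_1,\dots,g_n)=\{w(a_1,\dots,a_n)\colon a_i\in g_i\}^{\uparrow}.$$
This follows by induction on $w$, since two elements of $g_i$ chosen for different occurrences of a variable can be replaced by a common lower bound in $g_i$.
Thus $\Fil(S)$ satisfies every identity that $S$ does, and so it is an inverse semigroup.
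Clearly $s\mapsto s^{\uparrow}$ is injective and $s^{\uparrow}t^{\uparrow}=(st)^{\uparrow}$.

The filter $s^{\uparrow}\dom(g)=\{s\,\dom(a)\colon a\in g\}^{\uparrow}$ contains $s$, so $g\leq s^{\uparrow}$ implies $s\in g$.
If $s\in g$, it suffices to use those $a\in g$ with $a\leq s$.
For these $s\,\dom(a)=a$, so $s^{\uparrow}\dom(g)=g$.
\end{proof}

From now on we identify $s$ with $s^{\uparrow}$, so that {\em $g\leq s$ and $s\in g$ mean the same thing}.
Joins are always formed in $S$.

\begin{lemma}\label{le:prime}
If $g$ is a prime filter, then so is $g^{-1}$, and so is every filter $h$ with $\dom(h)=\dom(g)$.
\end{lemma}
\begin{proof}
The first claim holds because inversion is an order automorphism of $S$.
For the second, choose $s\in S$ with $hg^{-1}\leq s$.
Then $h=hg^{-1}g\leq sg$, so $h=sg\,\dom(h)=sg$ by (\ref{eq:order}).
Symmetrically, $g=s^{-1}h$.
In particular $h\leq0$ would give $g\leq0$.
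If $h\leq a\vee b$ then $g\leq s^{-1}a\vee s^{-1}b$.
So $g\leq s^{-1}a$, say, and $h=sg\leq ss^{-1}a\leq a$.
\end{proof}

A restricted product $gh$ has $\dom(gh)=\dom(h)$.
The prime filters therefore form a groupoid $\GP(S)$ under the restricted product of $\Fil(S)$.
For $s\in S$ put
$$X_s=\{g\in\GP(S)\colon g\leq s\}.$$
The definition of a prime filter gives
\begin{equation}\label{eq:basis}
\GP(S)=\bigcup_{s}X_s,\quad X_a\cap X_b=\bigcup_{c\leq a,b}X_c,\quad X_0=\emptyset,\quad X_{a\vee b}=X_a\cup X_b.
\end{equation}
We give $\GP(S)$ the topology with basis the sets $X_s$.
It is $T_0$, since a filter is determined by its elements.

\begin{lemma}\label{le:etale}
The map $\varepsilon(s)=X_s$ is a homomorphism from $S$ to $\Bis(\GP(S))$, and $\GP(S)$ is an \'etale groupoid.
\end{lemma}
\begin{proof}
By (\ref{eq:order}), an element of $X_s$ is determined by its domain and also by its range.
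So $X_s$ is a local bisection.
Monotonicity gives $X_sX_t\subseteq X_{st}$.
Conversely, let $g\in X_{st}$ and put $h=t\,\dom(g)$.
Since $\dom(g)\leq\dom(t)$, we have $\dom(h)=\dom(g)$.
Hence $h$ is prime and $g=(gh^{-1})h$ in $\GP(S)$.
Here $h\leq t$ and $gh^{-1}\leq stt^{-1}\leq s$, so $g\in X_sX_t$.

Inversion is continuous because $X_s^{-1}=X_{s^{-1}}$.
If $gh\in X_s$, then by definition $ab\leq s$ for some $a\in g$ and $b\in h$, and so $X_aX_b\subseteq X_s$.
Thus multiplication is continuous, and hence so is $\dom$.
As $\dom$ maps each $X_s$ injectively onto the open set $X_s^{-1}X_s=X_{\dom(s)}$, it is a local homeomorphism.
\end{proof}

\begin{lemma}\label{le:compact}
If $X_a\subseteq\bigcup_i X_{b_i}$, then $a$ is a finite join of elements each lying below some $b_i$.
Consequently each $X_a$ is compact, and $X_a\subseteq X_b$ implies $a\leq b$.
\end{lemma}
\begin{proof}
The elements of $a^{\downarrow}$ that are finite joins of the stated kind form an ideal $I$ of the distributive lattice $a^{\downarrow}$.
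Suppose that $a\notin I$.
By Zorn's lemma there is a filter $P$ of $a^{\downarrow}$ maximal among those disjoint from $I$.
If $x,y\in a^{\downarrow}\setminus P$, maximality gives $p\in P$ with $p\wedge x,\,p\wedge y\in I$.
Then $p\wedge(x\vee y)\in I$, so $x\vee y\notin P$.
Thus $P$ is prime in $a^{\downarrow}$.

Its upward closure $g$ in $S$ is a prime filter of $S$.
For if $p\in P$ and $p\leq u\vee v$, then $p=u\,\dom(p)\vee v\,\dom(p)$, and one of these two terms lies in $P$.
Now $g$ contains $a$, but it contains no $b_i$ because $P$ misses $I$.
This contradicts the hypothesis.

Compactness follows from the last two equations in (\ref{eq:basis}), and the final claim is the case of a single $b_i$.
\end{proof}

\begin{theorem}\label{the:representation}
The groupoid $\GP(S)$ is spectral, and $\varepsilon\colon S\to\KB(\GP(S))$ is an isomorphism.
\end{theorem}
\begin{proof}
Put $G=\GP(S)$, and let $\mathcal{O}$ be a completely prime filter of open subsets of $G$.
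By (\ref{eq:basis}), the set $g=\{s\colon X_s\in\mathcal{O}\}$ is a prime filter.
An open set lies in $\mathcal{O}$ exactly when it contains some $X_s\in\mathcal{O}$, that is, exactly when it contains the point $g$.
Since $G$ is $T_0$, it is sober, and so is its open subspace $G_o$ by Lemma~\ref{le:sober}.
The sets $X_s$ contained in $G_o$ form a compact-open basis of $G_o$, and for two of them $X_s\cap X_t=X_sX_t=X_{st}$.
So $G$ is spectral.

By Lemmas~\ref{le:etale} and~\ref{le:compact}, $\varepsilon$ is an injective homomorphism into $\KB(G)$.
If $X_a\cup X_b$ is a local bisection, then $X_{a^{-1}b}$ and $X_{ab^{-1}}$ are idempotents.
By injectivity so are $a^{-1}b$ and $ab^{-1}$, and hence $X_a\cup X_b=X_{a\vee b}$.
Every member of $\KB(G)$ is a finite union of basic sets, so $\varepsilon$ is surjective by induction.
\end{proof}

\section{Non-commutative Stone duality}

We turn to morphisms.
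All the algebra that is needed lies in the following statement about groupoids without topology.

\begin{lemma}[Covering criterion]\label{le:criterion}
Let $G$ and $H$ be groupoids, and let $\mathcal{B}$ be an inverse subsemigroup of $\Bis(H)$.
Suppose that $\mathcal{B}$ covers $H$, and that no two distinct elements of $H$ lie in exactly the same members of $\mathcal{B}$.
Then a function $\phi\colon G\to H$ is a covering functor if and only if $\phi^{*}$ is a homomorphism from $\mathcal{B}$ to $\Bis(G)$.
\end{lemma}
\begin{proof}
Let $\phi$ be a covering functor and $A,B\in\mathcal{B}$.
Two elements of $\phi^{*}(A)$ with the same domain have the same image, and so are equal.
The same applies to $\phi^{*}(A)^{-1}=\phi^{*}(A^{-1})$, so $\phi^{*}(A)$ is a local bisection.
Clearly $\phi^{*}(A)\phi^{*}(B)\subseteq\phi^{*}(AB)$.
If $\phi(g)=ab$ with $a\in A$ and $b\in B$, lift $b$ to an element $h$ with $\dom(h)=\dom(g)$.
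Then $g=(gh^{-1})h\in\phi^{*}(A)\phi^{*}(B)$.

Conversely, let $\phi^{*}$ be a homomorphism.
We claim that
\begin{equation}\label{eq:equivariant}
\phi\bigl(\phi^{*}(A)\,g\bigr)=A\,\phi(g)\qquad(A\in\mathcal{B},\ g\in G).
\end{equation}
Each side is a set with at most one element, so it is enough to show that they meet the same sets $C\in\mathcal{B}$.
This holds because
\begin{align*}
\phi^{*}(A)\,g\text{ meets }\phi^{*}(C)
&\iff g\in\phi^{*}(A)^{-1}\phi^{*}(C)=\phi^{*}(A^{-1}C)\\
&\iff \phi(g)\in A^{-1}C
\iff A\,\phi(g)\text{ meets }C.
\end{align*}

Given $g\in G$, choose $A\in\mathcal{B}$ containing $\phi(g)$, so that $g\in\phi^{*}(A)$.
Equation (\ref{eq:equivariant}) for $A^{-1}$ and $g$ reads $\phi(\dom(g))=\dom(\phi(g))$.
By left--right symmetry, $\phi$ also commutes with $\ran$.
So if $gh$ is defined then so is $\phi(g)\phi(h)$, and (\ref{eq:equivariant}) for $A$ and $h$ reads $\phi(gh)=\phi(g)\phi(h)$.
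Thus $\phi$ is a functor.

Finally, let $e\in G_o$ and $\dom(k)=\phi(e)$, and choose $A\in\mathcal{B}$ containing $k$.
By (\ref{eq:equivariant}), $\phi(\phi^{*}(A)e)=\{k\}$, so $\phi^{*}(A)e$ consists of a single lift of $k$ with domain $e$.
Every such lift lies in this set.
\end{proof}

\begin{lemma}\label{le:functor}
If $\phi\colon G\to H$ is a morphism in $\mathbf{Spec}$, then $\phi^{*}\colon\KB(H)\to\KB(G)$ is callitic.
\end{lemma}
\begin{proof}
By coherence and Lemma~\ref{le:criterion} with $\mathcal{B}=\Bis(H)$, it is a well-defined homomorphism, and it preserves $\emptyset$ and unions.
Let $C\in\KB(G)$.
Each point of $C$ lies in a member of $\KB(G)$ contained in $C\cap\phi^{*}(A)$ for some $A\in\KB(H)$.
Finitely many of these cover $C$, so $\phi^{*}$ is proper.
If $C\subseteq\phi^{*}(A)\cap\phi^{*}(B)$, the compact set $\phi(C)$ is covered by finitely many members of $\KB(H)$ contained in $A\cap B$.
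Their union $D$ belongs to $\KB(H)$, and satisfies $D\subseteq A,B$ and $C\subseteq\phi^{*}(D)$.
\end{proof}

Thus $\KB$ is a contravariant functor from $\mathbf{Spec}$ to $\mathbf{Dist}$, with $\KB(\phi)=\phi^{*}$.

\begin{lemma}\label{le:points}
Let $H$ be a spectral groupoid.
Then $H$ is sober, and each prime filter $F$ of $\KB(H)$ equals $\{A\in\KB(H)\colon h\in A\}$ for exactly one $h\in H$.
\end{lemma}
\begin{proof}
The space $H$ has an open cover by copies of open subsets of $H_o$, so it is sober by Lemma~\ref{le:sober}.
Let $\mathcal{O}$ be the filter of open sets that contain a member of $F$.
If $A\in F$ is covered by open sets $U_i$, then $A$ is a finite union of members of $\KB(H)$, each contained in some $U_i$, and one of them lies in $F$.
So $\mathcal{O}$ is completely prime, and is the neighbourhood filter of a point $h$.
This point is as required, since $F=\mathcal{O}\cap\KB(H)$.
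It is unique because $\KB(H)$ is a basis of a $T_0$ space.
\end{proof}

\begin{proposition}\label{prop:full}
Let $G$ and $H$ be spectral groupoids.
Every callitic morphism $\theta\colon\KB(H)\to\KB(G)$ equals $\phi^{*}$ for exactly one morphism $\phi\colon G\to H$ in $\mathbf{Spec}$.
\end{proposition}
\begin{proof}
For $g\in G$, consider the upwardly closed set $\{A\in\KB(H)\colon g\in\theta(A)\}$.
Since $\KB(G)$ is a basis, properness makes this set non-empty and weak meet preservation makes it directed.
It is prime because $\theta$ preserves $\emptyset$ and compatible unions.
By Lemma~\ref{le:points} there is exactly one $\phi(g)\in H$ such that
$$\phi(g)\in A\iff g\in\theta(A)\qquad(A\in\KB(H)).$$
In other words, exactly one function $\phi\colon G\to H$ satisfies $\phi^{*}=\theta$.
It is continuous and coherent, since the open subsets of $H$ are the unions, and the compact-open subsets the finite unions, of members of $\KB(H)$.
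It is a covering functor by Lemma~\ref{le:criterion} with $\mathcal{B}=\KB(H)$.
\end{proof}

\begin{theorem}[Lawson--Lenz duality]\label{the:duality}
The functor $\KB$ is a dual equivalence between $\mathbf{Spec}$ and $\mathbf{Dist}$.
\end{theorem}
\begin{proof}
It is full and faithful by Proposition~\ref{prop:full}.
It is essentially surjective by Theorem~\ref{the:representation}, since semigroup isomorphisms are callitic.
\end{proof}

The explicit form of the duality in \cite{LL} can now be read off.
The quasi-inverse determined by $\varepsilon$ sends $S$ to $\GP(S)$.
It sends $\theta\colon S\to T$ to the map $\phi$ with $\phi^{*}(X_s)=X_{\theta(s)}$, which is $g\mapsto\theta^{-1}(g)$.
The natural isomorphism $\eta\colon G\to\GP(\KB(G))$ is the map with $\eta^{*}(X_A)=A$, which is $g\mapsto\{A\colon g\in A\}$.

A distributive inverse semigroup is {\em Boolean} if its lattice of idempotents is relatively complemented.
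We recover \cite[Theorems~3.22 and~3.23]{LL} as follows.

\begin{corollary}
Under the duality, Boolean inverse semigroups correspond to spectral groupoids $G$ with $G_o$ Hausdorff.
Those that also have binary meets correspond to Hausdorff spectral groupoids.
\end{corollary}
\begin{proof}
A $T_0$ space with a basis of compact-open sets is Hausdorff exactly when these sets are closed.
For $G_o$, this says that $V\setminus U$ is compact-open whenever $U,V\subseteq G_o$ are, that is, that $\KB(G)$ is Boolean.
Suppose that this holds.
Then every $B\in\KB(G)$ is a compact Hausdorff space, so $A\in\KB(G)$ is closed exactly when $A\cap B$ is compact for all such $B$.
As $A\cap B$ is the union of the common lower bounds of $A$ and $B$ in $\KB(G)$, it is compact exactly when $A\wedge B$ exists.
\end{proof}

\section{The adjunction}

We finish by allowing infinite joins.
A {\em pseudogroup} is an inverse semigroup with zero in which every set of pairwise compatible elements has a join, and multiplication distributes over these joins.
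It has an identity, namely the join of its idempotents, and it has binary meets, namely the joins of common lower bounds.
A map of pseudogroups is {\em callitic} if it is a monoid homomorphism that preserves all joins and binary meets, and its image meets every completely prime filter of the codomain.
Let $\mathbf{PG}$ be the resulting category, and let $\mathbf{Etale}$ be the category of \'etale groupoids and continuous covering functors.

If $G$ is \'etale, then $\B(G)$ is a pseudogroup, with unions as joins and intersections as binary meets.
If $S$ is a pseudogroup, the proofs of Lemmas~\ref{le:prime} and~\ref{le:etale} apply to completely prime filters on replacing $a\vee b$ by $\bigvee_i a_i$.
These filters therefore form a $T_0$ \'etale groupoid $\GCP(S)$.
Writing $X_s$ now for the set of completely prime filters containing $s$, we obtain a homomorphism $\varepsilon\colon S\to\B(\GCP(S))$, which plainly preserves joins and binary meets.

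\begin{theorem}[Lawson--Lenz adjunction]
The assignment $\B$ is a functor from $\mathbf{Etale}$ to $\mathbf{PG}^{op}$ with right adjoint $\GCP$.
Both act on morphisms by inverse image.
\end{theorem}
\begin{proof}
Suppose that a homomorphism $\theta\colon S\to\B(G)$ preserves joins and binary meets, and that its values cover $G$.
Then it is callitic.
Indeed, the idempotent $\theta(1)$ contains each $\dom(\theta(s))$, and so equals $G_o$.
Also each $C\in\B(G)$ is the join of the sets $C\cap\theta(s)$, so every completely prime filter contains some $\theta(s)$.
This applies to $\varepsilon$.
By Lemma~\ref{le:criterion} with $\mathcal{B}=\Bis(H)$, it also applies to $\phi^{*}\colon\B(H)\to\B(G)$ for each morphism $\phi\colon G\to H$ in $\mathbf{Etale}$.
So $\B$ is a functor.

Now let $\theta\colon S\to\B(G)$ be callitic.
A function $\phi\colon G\to\GCP(S)$ satisfies $\phi^{*}\varepsilon=\theta$ exactly when $\phi(g)=\{s\colon g\in\theta(s)\}$ for all $g$.
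This set is the inverse image under $\theta$ of the completely prime filter $\{A\in\B(G)\colon g\in A\}$.
It is therefore non-empty, and it is a completely prime filter because $\theta$ preserves binary meets and joins.
So there is exactly one such $\phi$.
It is continuous because each $\phi^{*}(X_s)=\theta(s)$ is open, and it is a covering functor by Lemma~\ref{le:criterion} with $\mathcal{B}=\varepsilon(S)$.
This universal property of $\varepsilon$ is the adjunction.
The right adjoint sends a callitic $\psi\colon S\to T$ to the map $\phi$ with $\phi^{*}(X_s)=X_{\psi(s)}$, which is $g\mapsto\psi^{-1}(g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bice} T.~Bice, Representing structured semigroups on \'etale groupoid bundles, arXiv:2010.04961.

\bibitem{CG} R.~Cockett, R.~Garner, Generalising the \'etale groupoid--complete pseudogroup correspondence, {\em Adv. Math.} {\bf 392} (2021), 108030.

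\bibitem{Exel} R.~Exel, Reconstructing a totally disconnected groupoid from its ample semigroup, {\em Proc. Amer. Math. Soc.} {\bf 138} (2010), 2991--3001.

\bibitem{How} J.~M.~Howie, {\em Fundamentals of semigroup theory}, Oxford University Press, 1995.

\bibitem{Kud} G.~Kudryavtseva, Relating ample and biample topological categories with Boolean restriction and range semigroups, arXiv:2410.22181.

\bibitem{KL} G.~Kudryavtseva, M.~V.~Lawson, A perspective on non-commutative frame theory, {\em Adv. Math.} {\bf 311} (2017), 378--468.

\bibitem{Law98} M.~V.~Lawson, {\em Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem{Law10} M.~V.~Lawson, A non-commutative generalization of Stone duality, {\em J. Aust. Math. Soc.} {\bf 88} (2010), 385--404.

\bibitem{Law12} M.~V.~Lawson, Non-commutative Stone duality: inverse semigroups, topological groupoids and $C^{\ast}$-algebras, {\em Internat. J. Algebra Comput.} {\bf 22} (2012), 1250058.

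\bibitem{Law23} M.~V.~Lawson, Non-commutative Stone duality, in {\em Semigroups, algebras and operator theory}, Springer, 2023, 11--66; arXiv:2207.02686.

\bibitem{LL} M.~V.~Lawson, D.~H.~Lenz, Distributive inverse semigroups and non-commutative Stone dualities, arXiv:1302.3032.

\bibitem{LL2} M.~V.~Lawson, D.~H.~Lenz, Pseudogroups and their \'etale groupoids, {\em Adv. Math.} {\bf 244} (2013), 117--170.

\bibitem{LMS} M.~V.~Lawson, S.~W.~Margolis, B.~Steinberg, The \'etale groupoid of an inverse semigroup as a groupoid of filters, {\em J. Aust. Math. Soc.} {\bf 94} (2013), 234--256.

\bibitem{Leech} J.~Leech, Inverse monoids with a natural semilattice ordering, {\em Proc. Lond. Math. Soc.} (3) {\bf 70} (1995), 146--182.

\bibitem{Lenz} D.~H.~Lenz, On an order-based construction of a topological groupoid from an inverse semigroup, {\em Proc. Edinb. Math. Soc.} {\bf 51} (2008), 387--406.

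\bibitem{NT} C.-K.~Ng, R.~Tian, A note on Boolean inverse monoids and ample groupoids, arXiv:2603.25148.

\bibitem{P} A.~L.~T.~Paterson, {\em Groupoids, inverse semigroups, and their operator algebras}, Progress in Mathematics {\bf 170}, Birkh\"auser, 1998.

\bibitem{Ren} J.~Renault, {\em A groupoid approach to $C^{\ast}$-algebras}, Lecture Notes in Mathematics {\bf 793}, Springer, 1980.

\bibitem{Res} P.~Resende, \'Etale groupoids and their quantales, {\em Adv. Math.} {\bf 208} (2007), 147--209.

\bibitem{Stone} M.~H.~Stone, Topological representations of distributive lattices and Brouwerian logics, {\em \v{C}asopis P\v{e}st. Mat. Fys.} {\bf 67} (1938), 1--25.

\end{thebibliography}

\end{document}
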